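\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}{\bar{\jmath}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Correlation Functions of Twist Fields in the Massive Dirac Theory Without Space-Time Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive closed non-linear differential equations for the correlators of any number of $U(1)$ twist fields, with unequal twist parameters, in two-dimensional massive Dirac theory. The state may be any $U(1)$ invariant Gaussian state whose excitations are exponentially suppressed at high energy. No translation, parity or rotation symmetry is assumed. The correlators are constructed as thermodynamic limits of convergent form factor expansions and, together with those of the fermionic descendents, are shown to solve the Darboux system. Translation symmetry alone reduces the two-point equations to the complex sinh-Gordon equation, of which the known vacuum correlators are vortex solutions. For generalised Gibbs ensembles we identify the relevant solution and find the large distance asymptotics of the $n$-point functions, including the constant factor.
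\end{abstract}

\tableofcontents

\section{Introduction}

Twist fields act on the fermions of a free model by a symmetry transformation along a half line. Their correlation functions are not given by finitely many Wick contractions, but they can often be found from non-linear differential equations, as was discovered for the Ising spin field in \cite{WMTB}. For the $U(1)$ twist fields $\sigma_\alpha$ of the massive Dirac theory the vacuum equations have been obtained from monodromy preserving deformations \cite{SMJ,P93} and from Fredholm determinants \cite{BL}. The identification of these functions with correlators of the sine-Gordon model at its free fermion point has recently been made rigorous \cite{BMW}.

Our starting point is Silk's derivation of the two-point equations from Ward identities \cite{S11}. Write $\bra\sigma_\alpha(x,y)\sigma_\beta(0,0)\ket=c_\alpha c_\beta m^{\alpha^2+\beta^2}e^{\Sigma}$, where $c_\alpha m^{\alpha^2}$ is the vacuum expectation value of $\sigma_\alpha$, and let $r$ be the distance between the fields. The equations are
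\begin{align}
 \Big(\p_r^2+\frac1r\p_r\Big)\Sigma&=\frac{m^2}{2}(1-\cosh2\psi), \label{eq:silk1}\\
 \Big(\p_r^2+\frac1r\p_r\Big)\psi&=\frac{m^2}{2}\sinh2\psi+\frac{(\alpha-\beta)^2}{r^2}\tanh\psi\,(1-\tanh^2\psi). \label{eq:silk2}
\end{align}
The derivation uses translation, parity and rotation symmetry, and it is asked in \cite{S11} whether there are similar equations for less symmetric states.

Partial answers are known. For $\alpha=\beta$, Doyon and Silk \cite{DS11} need only translation and parity symmetry. They also write down Ward identities without these symmetries, but do not reduce them to a tractable system. For thermal states, Lisovyy \cite{L03} derived deformation equations for any number of fields on the cylinder; for the Ising model see \cite{Perk,FZ03}. For generalised Gibbs ensembles, Chen \cite{C16} obtained large distance expansions of two-point functions from proposed mixed-state form factors. Doyon's review \cite{D25} formulates, assuming space-time translation invariance, the general principle that twist field correlators of free fermions are tau functions of integrable equations.

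In this paper all three symmetry assumptions are removed. We consider $n$ fields with complex twist parameters $\alpha_1,\dots,\alpha_n$, subject only to
\begin{equation}\label{eq:total}
 \re(\alpha_1+\dots+\alpha_n)\notin\tfrac12+\Z ,
\end{equation}
in any $U(1)$ invariant Gaussian state obeying the high energy bound (\ref{eq:class}). Let $\tau$ be the correlator $\bra\sigma_{\alpha_1}\cdots\sigma_{\alpha_n}\ket$ with each field divided by its vacuum expectation value. If the total twist is not an integer a branch cut runs to infinity, and we also divide by a position independent one-point function. We prove that $\tau$ then has a thermodynamic limit.

To state the equations, label the $2n$ coordinates $z_j,\bar z_j$ of the fields by $\mu\in\{1,\dots,n,\bar1,\dots,\bar n\}$, with $\bar{\bar\mu}=\mu$. The correlators in which two fields are replaced by fermionic descendents, or one twist is shifted by $\pm1$, form after division by $\tau$ the off-diagonal entries of a $2n\times2n$ matrix $M$, defined in (\ref{eq:M}). Our main result is that, wherever $\tau\neq0$,
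\begin{align}
 \p_\lambda M_{\mu\nu}&=-M_{\mu\lambda}M_{\lambda\nu} &&(\lambda,\mu,\nu\text{ distinct}), \label{eq:result1}\\
 \p_\mu\p_\nu\ln\tau&=m^2\delta_{\mu\bar\nu}-M_{\mu\nu}M_{\nu\mu} &&(\mu\neq\nu). \label{eq:result2}
\end{align}
There is no sum over repeated indices. These equations do not depend on the state.

When the state is invariant under space and time translations they reduce to an equation for a single $n\times n$ matrix. For two fields, with $\Sigma=\ln\tau$ and $\nabla=(\p_x,\p_y)$, this gives
\begin{align}
 \nabla^2\Sigma&=\frac{m^2}{2}(1-\cosh2\psi), \label{eq:result3}\\
 \nabla^2\psi&=\frac{m^2}{2}\sinh2\psi+(\nabla\chi)^2\tanh\psi\,(1-\tanh^2\psi),
 \qquad \nabla\cdot(\tanh^2\psi\,\nabla\chi)=0. \label{eq:result4}
\end{align}
So giving up rotation and parity symmetry costs one further function $\chi$. In the vacuum $\chi$ is $\alpha-\beta$ times the polar angle, and we recover (\ref{eq:silk1}) and (\ref{eq:silk2}).

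For smooth generalised Gibbs ensembles we also determine which solution the state selects, and we find $\tau$ at large space-like separations, for every $n$, with a relative error smaller than any power of the distance. The general formula is (\ref{eq:asym}). As an example, take inverse temperature $L$ and real $\alpha_1=-\alpha_2=\alpha$, with the second field a distance $x$ to the right of the first. Then
\begin{multline}\label{eq:result5}
 \ln\tau=\frac{mx}{\pi}\int\dd\theta\,\cosh\theta\,\re\ell(\theta)+\frac{2\alpha}{\pi}\int\dd\theta\,\im\ell(\theta)\\
 +\frac{1}{2\pi^2}\re\iint\dd\theta\,\dd\theta'\,\ell'(\theta)\Big[\overline{\ell'(\theta')}\ln\cosh\tfrac{\theta-\theta'}2-\ell'(\theta')\ln\big|\sinh\tfrac{\theta-\theta'}2\big|\Big]+O(x^{-\infty}),
\end{multline}
where $\ell(\theta)=\ln\big[(1+e^{2\pi i\alpha-mL\cosh\theta})/(1+e^{-mL\cosh\theta})\big]$. Decay rates of this kind are known \cite{L03,C16,DM}, as is the constant in the Ising case \cite{Sa,FZ01}.

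The differential equations themselves are classical. Equation (\ref{eq:result1}) is the Darboux system, which belongs to the multi-component KP hierarchy \cite{DMMMS,AL}. Equation (\ref{eq:result4}) is the complex sinh-Gordon equation \cite{PLR}, whose vortices were studied in \cite{BP}. Instead of a double model we use the fact that the derivatives of a certain kernel have rank one, an idea found in \cite{ZS,IIKS,BL}. Our asymptotic analysis follows Widom's strategy for block Toeplitz determinants \cite{W74}, and scattering data for thermal Ising correlators were found in \cite{DG}. What is new, as far as we know, is the construction of the correlators in this class of states, the closed system in the absence of symmetry, and the general formula (\ref{eq:asym}).

Section \ref{sec:model} writes the primary and descendent twist fields in a convenient form. Section \ref{sec:states} introduces the states and constructs the correlators. The differential equations are derived in section \ref{sec:corfun}, and their solutions are analysed in section \ref{sec:analysis}. We close in section \ref{sec:sum} with the limitations of the method.

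\section{The Model and its Fields}\label{sec:model}

We keep the conventions of \cite{DS11,S11}. With $y$ the Euclidean time we set $z=(y-ix)/2$ and $\bar z=(y+ix)/2$, so that $\p\pb=\nabla^2$. The variables $z$ and $\bar z$ will be treated as independent complex numbers.

\subsection{Dirac Fermions}

The modes $D_\pm(\theta)$ of the Dirac field can be combined into one field $b(u)$ on the real line,
\begin{equation}
 b(e^\theta)=e^{-\theta/2}D_+^\dagger(\theta),\qquad b(-e^\theta)=-ie^{-\theta/2}D_-(\theta),
\end{equation}
with $\{b(u),b^\dagger(v)\}=\delta(u-v)$. The mode expansions become
\begin{equation}\label{eq:modes}
 \Psi_R=\sqrt m\int\dd u\;b(u)e^{m(zu+\bar z/u)},\qquad
 \Psi_L=i\sqrt m\int\frac{\dd u}{u}\;b(u)e^{m(zu+\bar z/u)}.
\end{equation}
We write $b(h)=\int\dd u\,h(u)b(u)$, $b^\dagger(f)=\int\dd u\,f(u)b^\dagger(u)$ and $b^\dagger Rb=\iint\dd u\,\dd v\,b^\dagger(u)R(u,v)b(v)$. Functions of $u$ are identified with multiplication operators on $L^2(\R)$. In the vacuum $\bra b^\dagger(u)b(v)\ket=P(u)\delta(u-v)$, where $P$ is the indicator function of $u>0$.

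\subsection{Primary Twist Fields}

By (\ref{eq:modes}) the charge on the half line $x>0$, $y=0$ is $b^\dagger\Pi b$, where
\begin{equation}
 \Pi(u,v)=\frac1{2\pi i}\,\frac1{v-u-i0}.
\end{equation}
This is the orthogonal projection onto functions of the form $\int_0^\infty\dd\omega\,\hat\varphi(\omega)e^{i\omega u}$, which are analytic in the upper half plane. The field $\sigma_\alpha(0)$ multiplies the fermions on the half line by $e^{2\pi i\alpha}$, so it implements the one-particle operator $g=1+(e^{2\pi i\alpha}-1)\Pi$. Its normal ordered form is
\begin{equation}\label{eq:sigma}
 \sigma_\alpha(0)=c_\alpha m^{\alpha^2}\no{e^{b^\dagger R_\alpha b}},\qquad R_\alpha=(g-1)\big(1+P(g-1)\big)^{-1}.
\end{equation}
Here $1+P(g-1)=a\Pi+1-\Pi$ with $a=e^{2\pi i\alpha}(u-i0)^\alpha(u+i0)^{-\alpha}$. For $|\re\alpha|<1/2$ this singular integral operator has a bounded inverse on $L^2(\R)$, given by the Wiener--Hopf method \cite{GK}, and
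\begin{equation}\label{eq:R}
 R_\alpha=(1-e^{-2\pi i\alpha})\,(u+i0)^\alpha\,\Pi\,(u-i0)^{-\alpha}.
\end{equation}
The corresponding two-particle form factor, divided by $c_\alpha m^{\alpha^2}$, is
\[
 ie^{(\theta_1+\theta_2)/2}R_\alpha(e^{\theta_1},-e^{\theta_2})
 =\frac{\sin\pi\alpha}{2\pi i}\,\frac{e^{\alpha(\theta_1-\theta_2)}}{\cosh\frac{\theta_1-\theta_2}2},
\]
in agreement with \cite{DS11,S11}. As in \cite{DS11}, other values of $\alpha$ are reached by analytic continuation of the form factors, that is, by (\ref{eq:R}).

For a field of twist $\alpha_j$ at $(z_j,\bar z_j)$ we put $\zeta_j(u)=m(z_ju+\bar z_j/u)$ and
\begin{equation}
\begin{aligned}
 f_j&=(u+i0)^{\alpha_j}e^{-\zeta_j}, & f_{\jb}&=f_j/u,\\
 h_j&=\frac{m}{2\pi i}(1-e^{-2\pi i\alpha_j})(u-i0)^{-\alpha_j}e^{\zeta_j},\qquad & h_{\jb}&=-h_j/u.
\end{aligned}
\end{equation}
Its kernel is then
\begin{equation}\label{eq:Rj}
 R_j=\frac{2\pi i}{m}f_j\Pi h_j,\qquad R_j(u,v)=\frac{f_j(u)h_j(v)}{m(v-u-i0)}.
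\end{equation}
Let $R=\diag(R_1,\dots,R_n)$, and regard $f_\mu$ and $h_\mu$, for $\mu=j$ or $\jb$, as a column and a row vector with only their $j$th entry non-zero. The derivative $\p_j=\p/\p z_j$ multiplies $R_j(u,v)$ by $m(v-u)$, and $\p_{\jb}=\p/\p\bar z_j$ multiplies it by $m(1/v-1/u)$. Either factor cancels the pole, so
\begin{equation}\label{eq:rankone}
 \p_\mu R=f_\mu\otimes h_\mu,\qquad \p_{\bar\mu}f_\mu=-mf_{\bar\mu},\qquad \p_{\bar\mu}h_\mu=-mh_{\bar\mu}.
\end{equation}
The shift $\alpha_j\to\alpha_j\pm1$ multiplies $R_j(u,v)$ by $(u/v)^{\pm1}$, which is also a change of rank one:
\begin{equation}\label{eq:shift}
 R\big|_{\alpha_j+1}=R+\frac1m f_j\otimes h_{\jb},\qquad R\big|_{\alpha_j-1}=R+\frac1m f_{\jb}\otimes h_j .
\end{equation}

\subsection{Descendent Twist Fields}

The fermionic descendents of \cite{DS11,S11} are fixed by their one-particle form factors together with Wick's theorem and crossing. In our notation they are, up to constant factors,
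\begin{equation}\label{eq:desc}
\begin{aligned}
 \sigma_{\alpha_j+1,\alpha_j}&\propto\no{b^\dagger(f_j)e^{b^\dagger R_jb}},\qquad&
 \sigma_{\alpha_j,\alpha_j-1}&\propto\no{b^\dagger(f_{\jb})e^{b^\dagger R_jb}},\\
 \sigma_{\alpha_j-1,\alpha_j}&\propto\no{b(h_j)e^{b^\dagger R_jb}},&
 \sigma_{\alpha_j,\alpha_j+1}&\propto\no{b(h_{\jb})e^{b^\dagger R_jb}}.
\end{aligned}
\end{equation}
The one-particle form factors are proportional to $e^{(\alpha_j\pm1/2)\theta}$ in the first line and to $e^{(-\alpha_j\pm1/2)\theta}$ in the second, as required. We use the normalisation of the right hand sides.

\section{Gaussian States}\label{sec:states}

\subsection{The Class of States}

A $U(1)$ invariant Gaussian state is one which obeys Wick's theorem with $\bra bb\ket=0$ and $\bra b^\dagger(u)b(v)\ket=C(v,u)$, where $C$ is an operator with $0\le C\le1$. We assume that for some $L>0$
\begin{equation}\label{eq:class}
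 K:=C-P=w\hat Kw\quad\text{with $\hat K$ bounded},\qquad w(u)=e^{-mL(|u|+|u|^{-1})/4}.
\end{equation}
This bound is what allows the fields to be separated in Euclidean time. Their positions will lie in the convex domain
\begin{equation}
 \Omega=\Big\{\tfrac L4>\re z_1>\dots>\re z_n>-\tfrac L4,\quad \tfrac L4>\re\bar z_1>\dots>\re\bar z_n>-\tfrac L4\Big\}.
\end{equation}
It contains the time ordered Euclidean configurations with $|y_j|<L/2$, and every real time configuration lies on its boundary.

The state is invariant under space and time translations when $K$ is multiplication by a function $k$. We then call it a generalised Gibbs ensemble, and $k(\pm e^\theta)=\mp n_\pm(\theta)$ in terms of the occupation numbers of particles and anti-particles. The thermal state of inverse temperature $L$, with any chemical potential, is an example. In general $K$ need not be diagonal, and the state may be inhomogeneous and time dependent.

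We call the state \emph{finite} if $\hat K$ is trace class, in which case its mean particle number is finite. By a \emph{thermodynamic limit} we mean any sequence of finite states with $\hat K_N\to\hat K$ strongly. Such sequences always exist. Divide $1/N\le|u|\le N$ into finitely many intervals of length at most $1/N$, on each of which $w$ varies by a factor of at most $1+1/N$. Let $Q_N$ project onto the corresponding step functions. Then $C_N=Q_NCQ_N+(1-Q_N)P$ is a state with $K_N=Q_NKQ_N$. Since $w^{-1}Q_Nw$ and its adjoint tend strongly to $1$, we have $\hat K_N\to\hat K$.

Finally, a function will be called \emph{damped} if it is a Schwartz function on $\R$ which vanishes with all its derivatives at $u=0$. We will often use the standard fact that $[\Pi,\varphi]$ is trace class for a Schwartz function $\varphi$.

\subsection{The Form Factor Expansion}\label{sec:ff}

Consider a finite state and the product $\no{e^{\kappa b^\dagger R_1b}}\cdots\no{e^{\kappa b^\dagger R_nb}}$, where the parameter $\kappa$ will be set to $1$. Let $\one=(1,\dots,1)^T$. The contractions between the $j$th and $l$th factors are the entries $\Gamma_{jl}$ of
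\begin{equation}
 \Gamma=\Gamma_0+\one K\one^T,\qquad
 (\Gamma_0)_{jl}=\begin{cases}P&(j>l)\\0&(j=l)\\P-1&(j<l).\end{cases}
\end{equation}
A subscript $0$ on an operator or a correlator refers to the vacuum. By Wick's theorem the expectation value $Z(\kappa)$ of the product is, as a formal series, the exponential of a sum over closed loops:
\begin{equation}\label{eq:loops}
 \ln Z(\kappa)=\sum_{p\ge1}\frac{(-1)^{p+1}\kappa^p}{p}\,T_p,\qquad
 T_p=\sum_{j_1,\dots,j_p}\Tr\big(\Gamma_{j_1j_2}R_{j_2}\cdots\Gamma_{j_pj_1}R_{j_1}\big).
\end{equation}
The power series of $Z(\kappa)$ is the form factor expansion, which as usual we take to define the correlator. We now show that it converges.

Let $f=\diag(f_j)$ and $h=\diag(h_j)$. By (\ref{eq:Rj}), a loop in (\ref{eq:loops}) is the trace of $X_{j_1j_2}\cdots X_{j_pj_1}$, where
\begin{equation}\label{eq:J}
 X=\Pi(J-1)\Pi,\qquad J=1+\frac{2\pi i}{m}h\Gamma f=J_0+U\hat KV,
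\end{equation}
with $U=\frac{2\pi i}{m}wh\one$ and $V=w\one^Tf$. On $\Omega$ the functions $J_0-1$, $U$ and $V$ are damped, so $X$ is bounded.

Write $X=X_>+X_<+\Pi U\hat KV\Pi$, where $X_>$ and $X_<$ are the strictly lower and upper triangular parts of $X_0$. The last term is trace class. The symbols of $X_>$ and $X_<$ are supported on opposite half lines, so $X_>X_<$ and $X_<X_>$ are trace class too. A closed loop cannot consist of $X_>$ alone or of $X_<$ alone. Therefore every loop is trace class, and $T_p=\Tr(X^p-X_>^p-X_<^p)$.

Since $X_>^n=X_<^n=0$, the operator $X^n$ is trace class. With $Y(x)=\sum_{p<n}(-1)^{p+1}x^p/p$ we thus have
\begin{equation}\label{eq:Z}
 Z(\kappa)=\det\big[(1+\kappa X)e^{-Y(\kappa X)}\big]\,\exp\sum_{p<n}\frac{(-1)^{p+1}\kappa^p}{p}T_p .
\end{equation}
This is entire in $\kappa$, and holomorphic in the positions and the twists. We set $Z=Z(1)$, which vanishes exactly when $1+X$ is not invertible.

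Now insert $b(h_\mu)$ into the $j$th field and $b^\dagger(f_\nu)$ into the $l$th, with $l\neq j$, as in (\ref{eq:desc}). Wick's theorem produces one open chain in addition to the loops. The chains sum to $h_\mu Gf_\nu$ with $G=(1+\Gamma R)^{-1}\Gamma$, up to a minus sign when $j<l$. For all $\mu$ and $\nu$ we define
\begin{equation}\label{eq:M}
 M_{\mu\nu}=m\,\delta_{\mu\bar\nu}+h_\mu Gf_\nu .
\end{equation}
When $\mu$ and $\nu$ refer to different fields, $\pm\tau M_{\mu\nu}$ is therefore the correlator with two descendents. The precise meaning of (\ref{eq:M}) is supplied by
\begin{equation}\label{eq:G}
 \frac{2\pi i}{m}\,hGf=(J-1)-(J-1)\Pi(1+X)^{-1}\Pi(J-1).
\end{equation}
We apply an entry of this matrix of operators to the function $1$ or $1/u$, and integrate the result against $1$ or $-1/u$. The damped factors in $J-1$ make both steps well defined.

\subsection{The Thermodynamic Limit}\label{sec:limit}

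By (\ref{eq:total}) there is a unique $\gamma$ with $|\re\gamma|<1/2$ which differs from $\sum_j\alpha_j$ by an integer. Let $Z_*$ be the function $Z$ for a single field of twist $\gamma$ at the origin. For finite states we define $\tau=Z/Z_*$. If the total twist is an integer then $Z_*=1$. We will show that $\tau$ and $M$ converge in every thermodynamic limit, and that the limits depend only on the limiting state.

The vacuum function $Z_0$ does not involve $L$, and tends to $1$ at large time separations. So it does not vanish identically, and we first work where $Z_0\neq0$. By (\ref{eq:loops}) and continuation in $\kappa$, a variation of $\hat K$ changes $\ln Z$ by $\Tr[(1+X)^{-1}\delta X]$. Integrating from $\hat K=0$ gives
\begin{equation}\label{eq:ZT}
 Z=Z_0\det(1+\hat K\hat T),\qquad Z_*=\det(1+\hat K\hat R),
\end{equation}
where $\hat T=V\Pi(1+X_0)^{-1}\Pi U$ and $\hat R=wR_\gamma w$. We need two facts about these operators.

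The first is that $\hat T-\hat R$ is trace class. Define
\begin{equation}
 s_\alpha(u)=\begin{cases}1-e^{-2\pi i\alpha}&(u>0)\\ e^{2\pi i\alpha}-1&(u<0),\end{cases}\qquad
 S=\frac{2\pi i}{m}fh=\diag(s_{\alpha_j}),
\end{equation}
so that $J=f^{-1}(1+S\Gamma)f$. Expanding $\one^T(1+S\Gamma_0)^{-1}S\one$ in powers of the nilpotent matrix $S\Gamma_0$ gives $(1+s_{\alpha_1})\cdots(1+s_{\alpha_n})-1$ for $u<0$, and $1-(1-s_{\alpha_n})\cdots(1-s_{\alpha_1})$ for $u>0$. In both cases
\begin{equation}\label{eq:fusion}
 \one^T(1+S\Gamma_0)^{-1}S\one=s_{\alpha_1+\dots+\alpha_n}=s_\gamma .
\end{equation}
Modulo trace class operators $\Pi$ commutes with damped functions, so $\Pi(1+X_0)^{-1}\Pi\equiv\Pi J_0^{-1}\Pi$. It follows that $\hat T\equiv VJ_0^{-1}U\,\Pi=w^2s_\gamma\Pi\equiv\hat R$, as claimed.

The second fact is that $1+\hat K\hat R$ is invertible in every state, with a bound on the inverse depending only on $\gamma$ and $\|\hat K\|$. The operator $g=1+(e^{2\pi i\gamma}-1)\Pi$ is normal, with eigenvalues $1$ and $e^{2\pi i\gamma}$. Hence
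\[
 \re\Big[e^{-i\pi\re\gamma}\big(1-C+C^{1/2}gC^{1/2}\big)\Big]\ge\cos(\pi\re\gamma)\min\big(1,|e^{2\pi i\gamma}|\big)>0,
\]
which bounds the inverse of $1+C^{1/2}(g-1)C^{1/2}$. The identity $(1+FF')^{-1}=1-F(1+F'F)^{-1}F'$ then bounds that of $1+C(g-1)$. By (\ref{eq:sigma}),
\[
 1+KR_\gamma=\big(1+C(g-1)\big)\big(1+P(g-1)\big)^{-1},
\]
and the same identity with $F=\hat KwR_\gamma$ and $F'=w$ gives the claim.

In a thermodynamic limit the norms $\|\hat K_N\|$ are bounded, so $(1+\hat K_N\hat R)^{-1}\hat K_N$ converges strongly. Its product with the trace class operator $\hat T-\hat R$ converges in trace norm. By (\ref{eq:ZT}), $\tau_N$ therefore converges locally uniformly to
\begin{equation}\label{eq:tau}
 \tau=Z_0\det\Big[1+(1+\hat K\hat R)^{-1}\hat K(\hat T-\hat R)\Big].
\end{equation}
Each $\tau_N$ is holomorphic on all of $\Omega$, so by the maximum principle the convergence extends across the zeros of $Z_0$.

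Where $Z_0\tau\neq0$, the inverses of $1+\hat K_N\hat T$ are uniformly bounded for large $N$ and converge strongly. The same then holds for the inverses of $1+X_N$. So $M$ also converges locally uniformly there, and its limit is still given by (\ref{eq:M}) and (\ref{eq:G}). The functions $\tau_NM_N$ are holomorphic on $\Omega$, because the determinant in (\ref{eq:Z}) cancels the poles of $(1+X_N)^{-1}$. As before, the convergence extends to all points where $\tau\neq0$.

The function $\tau$ is holomorphic in the twists as well, and it equals $1$ when they are all integers. In any given state it is therefore non-zero outside a proper analytic subset of the positions and twists.

\section{Correlation Functions}\label{sec:corfun}

\subsection{Equations Without Symmetry}\label{sec:darboux}

Locally uniform limits of holomorphic functions preserve differential equations, so it is enough to treat finite states.

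The functions $f$ and $h$ are unbounded, and we first explain why (\ref{eq:rankone}) may still be used. Fix a point of $\Omega$, mark values there with a circle, and let $\zeta=\diag(\zeta_j)$. For small $\delta>0$ and nearby positions the operators
\[
 \Gamma'=w^{-\delta}(J^\circ-1)w^{-\delta},\qquad R'=w^\delta e^{\zeta^\circ-\zeta}\,\Pi\,e^{\zeta-\zeta^\circ}w^\delta
\]
are bounded. The first is constant and the second is holomorphic in norm. They have the same loops and chains as $\Gamma$ and $R$, with $f_\mu$ and $h_\mu$ replaced by square integrable functions which again obey (\ref{eq:rankone}). We may thus calculate as though all our operators were bounded.

Differentiating (\ref{eq:loops}) term by term for small $\kappa$, and continuing to $\kappa=1$, gives
\begin{equation}\label{eq:dtau}
 \p_\mu\ln\tau=\Tr(G\,\p_\mu R)=h_\mu Gf_\mu=M_{\mu\mu}.
\end{equation}
Similarly $\p_\lambda G=-G(\p_\lambda R)G=-Gf_\lambda\otimes h_\lambda G$. Put $N_{\mu\nu}=h_\mu Gf_\nu$, and let $\lambda$ differ from both $\mu$ and $\nu$. Then $h_\mu$ depends on the coordinate $\lambda$ only if $\lambda=\bar\mu$, and $f_\nu$ only if $\lambda=\bar\nu$. By (\ref{eq:rankone}),
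\[
 \p_\lambda N_{\mu\nu}=-N_{\mu\lambda}N_{\lambda\nu}-m\,\delta_{\lambda\bar\mu}N_{\lambda\nu}-m\,\delta_{\lambda\bar\nu}N_{\mu\lambda}.
\]
The constant in (\ref{eq:M}) completes the product on the right, leaving
\begin{equation}\label{eq:darboux}
 \p_\lambda M_{\mu\nu}=-M_{\mu\lambda}M_{\lambda\nu}+m^2\delta_{\mu\nu}\delta_{\lambda\bar\mu}\qquad(\lambda\neq\mu,\nu).
\end{equation}
For $\mu\neq\nu$ this is (\ref{eq:result1}). For $\mu=\nu$ it combines with (\ref{eq:dtau}) to give (\ref{eq:result2}).

It remains to interpret $M_{\jb j}$ and $M_{j\jb}$. A change of $R$ by $f_\nu\otimes h_\mu/m$ multiplies $Z$ by $1+N_{\mu\nu}/m$, and an integer shift of a twist does not change $Z_*$. So (\ref{eq:shift}) gives
\begin{equation}
 M_{\jb j}=m\,\frac{\tau|_{\alpha_j+1}}{\tau},\qquad M_{j\jb}=m\,\frac{\tau|_{\alpha_j-1}}{\tau}.
\end{equation}
In particular one of the equations (\ref{eq:result2}) involves no fermionic fields at all. In every state, and in the position of each field separately, $\tau$ solves the two-dimensional Toda lattice
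\begin{equation}
 \p_j\p_{\jb}\ln\tau=m^2\left(1-\frac{\tau|_{\alpha_j+1}\;\tau|_{\alpha_j-1}}{\tau^2}\right).
\end{equation}

\subsection{Translation Symmetry}\label{sec:trans}

Now let the state be a generalised Gibbs ensemble. We do not assume that $k$ is continuous or parity symmetric. The operator $J$ is multiplication by a matrix function which depends on the positions only through $\zeta_j-\zeta_l$. By (\ref{eq:G}), $M$ is then annihilated by $\sum_j\p_j$ and by $\sum_j\p_{\jb}$.

Split $M$ into the $n\times n$ blocks
\[
 A_{jl}=M_{jl},\qquad \tilde A_{jl}=M_{\jb\bar l},\qquad B_{jl}=M_{\jb l}/m,\qquad \tilde B_{jl}=M_{j\bar l}/m,
\]
and let $I_j$ be the projector onto the $j$th coordinate. Taking $\lambda$ barred and $\mu,\nu$ unbarred in (\ref{eq:darboux}) gives
\begin{equation}\label{eq:dA}
 \p_{\jb}A=m^2(I_j-\tilde BI_jB).
\end{equation}
The sum over $j$ of the left hand side vanishes, so $\tilde B=B^{-1}$. This algebraic relation is what allows us to do without rotation and parity symmetry.

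Equation (\ref{eq:darboux}) also gives $\p_jB_{il}=-B_{ij}A_{jl}$ for $j\neq l$, and $\p_{\jb}B_{il}=-\tilde A_{ij}B_{jl}$ for $j\neq i$. Translation invariance supplies the two missing derivatives, and we find
\begin{equation}\label{eq:dB}
 \p_jB=B[A,I_j],\qquad \p_{\jb}B=[I_j,\tilde A]B.
\end{equation}
Hence $\det B$ is a non-zero constant. Eliminating $A$ between (\ref{eq:dA}) and (\ref{eq:dB}), and using (\ref{eq:dtau}), we obtain the non-abelian Toda system
\begin{equation}\label{eq:toda}
\begin{aligned}
 \p_{\bar l}\big(B^{-1}\p_jB\big)&=m^2\big[I_j,B^{-1}I_lB\big],\\
 \p_j\p_{\bar l}\ln\tau&=m^2\tr\big(I_jI_l-I_jB^{-1}I_lB\big).
\end{aligned}
\end{equation}

For two fields, let $\p$ and $\pb$ act on the position of the first, and write
\[
 B=\sqrt{\det B}\begin{pmatrix}q_1&q\\ \tilde q&q_2\end{pmatrix},\qquad q_1q_2=1+q\tilde q .
\]
With $\alpha_1=\alpha$ and $\alpha_2=\beta$, the functions $\tau q$ and $\tau\tilde q$ are constant multiples of $\bra\sigma_{\alpha,\alpha+1}\sigma_{\beta+1,\beta}\ket$ and $\bra\sigma_{\alpha+1,\alpha}\sigma_{\beta,\beta+1}\ket$. These are the descendent correlators studied in \cite{S11}. Equations (\ref{eq:dA}) and (\ref{eq:dB}) contain
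\begin{align*}
 \p q&=-q_1A_{12}, & \pb q&=q_2\tilde A_{12}, & \pb q_1&=\tilde q\tilde A_{12}, & \pb A_{12}&=-m^2q_2q,\\
 \p\tilde q&=q_2A_{21}, & \pb\tilde q&=-q_1\tilde A_{21}, & \pb q_2&=-q\tilde A_{21}, & \pb A_{21}&=m^2q_1\tilde q.
\end{align*}
The first line gives $\p\pb q=m^2q(1+q\tilde q)-\tilde qA_{12}\tilde A_{12}$ and $\p q\,\pb q=-(1+q\tilde q)A_{12}\tilde A_{12}$. Together with (\ref{eq:toda}) this yields
\begin{equation}\label{eq:csg}
 (1+q\tilde q)\,\p\pb q-\tilde q\,\p q\,\pb q=m^2q(1+q\tilde q)^2,\qquad \p\pb\ln\tau=-m^2q\tilde q .
\end{equation}
The second line gives the same equation with $q$ and $\tilde q$ exchanged.

Where $q\tilde q(1+q\tilde q)\neq0$ we may put $q=e^{i\chi}\sinh\psi$ and $\tilde q=e^{-i\chi}\sinh\psi$, with $\psi$ and $\chi$ complex in general. The equations for $q$ and $\tilde q$ become
\[
 \nabla^2\psi-\frac{m^2}2\sinh2\psi-\frac{\sinh\psi}{\cosh^3\psi}(\nabla\chi)^2\pm i\coth\psi\;\nabla\cdot(\tanh^2\psi\,\nabla\chi)=0 .
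\]
Their sum and difference are (\ref{eq:result4}), and the second equation of (\ref{eq:csg}) is (\ref{eq:result3}). The two descendent correlators are proportional to $e^{\Sigma'\pm i\chi}$, where $e^{\Sigma'}=\tau\sinh\psi$. From (\ref{eq:result3}) and (\ref{eq:result4}) we find
\begin{equation}\label{eq:sigmaprime}
 \nabla^2\Sigma'=m^2-\frac{(\nabla\psi)^2}{\sinh^2\psi}+\frac{(\nabla\chi)^2}{\cosh^2\psi}.
\end{equation}

\subsection{Several Flavours}

The twists need not commute. Suppose that $b$ has several flavours of equal mass, and that the $\alpha_j$ are Hermitian matrices in flavour space. Formulae (\ref{eq:R})--(\ref{eq:rankone}) involve one $\alpha_j$ at a time, so they hold as written. The products in the derivation of (\ref{eq:fusion}) were kept in order, so that identity holds with $e^{2\pi i\gamma}=e^{2\pi i\alpha_1}\cdots e^{2\pi i\alpha_n}$.

In place of (\ref{eq:total}) we require the eigenvalues of this unitary matrix to lie, together with $1$, in an open half circle. This is what the bound on $(1+\hat K\hat R)^{-1}$ uses, with the phase $e^{-i\pi\re\gamma}$ replaced by the one which centres the half circle at $1$. Each $M_{\mu\nu}$ is now a flavour matrix, and (\ref{eq:dtau}) becomes $\p_\mu\ln\tau=\tr M_{\mu\mu}$. The derivations of (\ref{eq:darboux}) and (\ref{eq:toda}) never exchanged two factors, so these equations are unchanged, with $I_j$ a block projector.

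\section{Analysis of the Solutions}\label{sec:analysis}

We return to one flavour. In this section the state is a \emph{smooth} generalised Gibbs ensemble: $\hat k=k/w^2$ is smooth for $u\neq0$, and each of its derivatives is bounded by a power of $|u|+|u|^{-1}$. Thermal states have this property. It makes $J-1$ a damped matrix function.

\subsection{The Solution Selected by the State}

Let $\mathcal W$ be the Banach algebra of matrix functions $\varphi(\infty)+\int\dd\omega\,\hat\varphi(\omega)e^{i\omega u}$ with $\int\dd\omega\,(1+|\omega|)|\hat\varphi(\omega)|<\infty$. Its norm controls the suprema of $\varphi$ and $\varphi'$. We use the following standard results \cite{CG}. The Toeplitz operator $1+X$ is invertible if and only if $J=J_-J_+$, where $J_\pm$ and their inverses lie in $\mathcal W$, are analytic in the upper and lower half planes respectively, and equal $1$ at infinity. In that case
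\begin{equation}\label{eq:WH}
 \Pi(1+X)^{-1}\Pi=J_+^{-1}\Pi J_-^{-1}.
\end{equation}
A symbol $1+\epsilon$, with $\epsilon$ small in $\mathcal W$ and zero at infinity, always has such a factorisation, with factors $1+O(\|\epsilon\|)$.

We now apply (\ref{eq:G}) to constant functions. The function $J_-^{-1}(J-1)=J_+-J_-^{-1}$ has projection $J_+-1$, so the result is $(J-1)J_+^{-1}=J_--J_+^{-1}$. This vanishes at $u=0$, and Cauchy's theorem gives
\begin{equation}\label{eq:BWH}
 B=1-\frac1{2\pi i}\int\frac{\dd u}{u}\big(J_--J_+^{-1}\big)=J_+(0)^{-1}=J_-(0).
\end{equation}
So the solution of (\ref{eq:toda}) which belongs to a given ensemble is obtained by factorising the explicit $n\times n$ matrix (\ref{eq:J}).

\subsection{The Vacuum}

For $k=0$ and $c>0$ we have $J(u;cz,\bar z/c)=c^{\hat\alpha}J(cu;z,\bar z)c^{-\hat\alpha}$, where $\hat\alpha=\diag(\alpha_j)$. By (\ref{eq:BWH}) it follows that $B(cz,\bar z/c)=c^{\hat\alpha}B(z,\bar z)c^{-\hat\alpha}$. For two fields with $z_1-z_2=\frac r2e^{i\vartheta}$ and $\bar z_1-\bar z_2=\frac r2e^{-i\vartheta}$, continuation in $c$ gives
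\[
 q=e^{i(\alpha-\beta)\vartheta}Q(r),\qquad \tilde q=e^{-i(\alpha-\beta)\vartheta}\tilde Q(r).
\]
The conservation law in (\ref{eq:result4}) says that $r(\tilde QQ'-Q\tilde Q')/(1+Q\tilde Q)$ is constant. The constant is zero, because $J-1$ and its derivatives, and hence $Q$, $\tilde Q$ and theirs, decay exponentially with $r$. Thus $\chi=(\alpha-\beta)\vartheta$ up to a constant, and $(\nabla\chi)^2=(\alpha-\beta)^2/r^2$.

Equations (\ref{eq:result3}) and (\ref{eq:result4}) now reduce to (\ref{eq:silk1}) and (\ref{eq:silk2}). This confirms the coefficient of $(\alpha-\beta)^2$ found in \cite{S11}, rather than the value four times as large which is quoted there from \cite{BL}. Equation (\ref{eq:sigmaprime}) reduces to the descendent equation of \cite{S11}, except that the right hand side is printed there with the opposite overall sign. Our sign can be checked at large $r$, where $\psi$ and $e^{\Sigma'}$ are proportional to the Bessel function $K_{\alpha-\beta}(mr)$ and both sides of (\ref{eq:sigmaprime}) behave as $-m/r$.

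\subsection{Large Distances}

Let $\gamma_j=\alpha_1+\dots+\alpha_j$ and $a_j=1+ks_{\gamma_j}$, so that
\begin{equation}
 a_j(\pm e^\theta)=1-n_\pm(\theta)+n_\pm(\theta)e^{\mp2\pi i\gamma_j}.
\end{equation}
We assume that no $a_j$ takes a value in $(-\infty,0]$. This is automatic unless $\re\gamma_j\in\frac12+\Z$. Put $\ell_j=\ln a_j$ on the principal branch, and $d_j=\ell_j-\ell_{j-1}$ with $\ell_0=0$.

Starting from any point of $\Omega$, translate the $j$th field by $rx_j$ in space and by $rt_j$ in real time, where $x_{j+1}-x_j>|t_{j+1}-t_j|$. This adds $-ir(x_j-t_j)/2$ to $z_j$ and $ir(x_j+t_j)/2$ to $\bar z_j$. We will show that $\tau\neq0$ for large $r$ and that
\begin{equation}\label{eq:asym}
 \ln\tau=\sum_{j=1}^n\mathcal F[d_j;\alpha_j,z_j,\bar z_j]-\mathcal F[\ell_n;\gamma,0,0]+O(r^{-\infty}),
\end{equation}
where the error is smaller than any power of $1/r$ and
\begin{multline}
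 \mathcal F[d;\alpha,z,\bar z]=\frac1{2\pi i}\int\dd u\;d(u)\Big(mz-\frac{m\bar z}{u^2}-\frac\alpha u\Big)\\
 +\frac1{16\pi^2}\iint\dd u\,\dd v\left(\frac{d(u)-d(v)}{u-v}\right)^2 .
\end{multline}
To do this we replace $k$ by $\rho k$, with $0\le\rho\le1$, and integrate $\p_\rho\ln\tau$ from the vacuum. Our assumptions hold for every such $\rho$, and the estimates below are uniform in $\rho$. A dot denotes $\p_\rho$ and a prime denotes $\p_u$.

We begin by factorising $J$. The leading $j\times j$ block of $1+S\Gamma$ is the same matrix for the first $j$ fields, and it is a rank one perturbation of a unipotent matrix. By (\ref{eq:fusion}) its determinant is $a_j=1+\rho ks_{\gamma_j}$, and
\begin{equation}\label{eq:block}
 \big[\one^T(1+S\Gamma)^{-1}S\one\big]_{\text{first $j$ fields}}=s_{\gamma_j}/a_j .
\end{equation}
Since no $a_j$ vanishes there is a Gauss decomposition $1+S\Gamma=\Lambda_>e^d\Lambda_<$. Here $d=\diag(d_j)$, and $\Lambda_>$ and $\Lambda_<$ are lower and upper triangular with unit diagonal. Thus
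\[
 J=(f^{-1}\Lambda_>f)\,e^d\,(f^{-1}\Lambda_<f).
\]

An off-diagonal entry of the first factor is a fixed damped function times $e^{-ir(cu-c'/u)}$ with $c,c'>0$, so its norm in $\mathcal W$ grows at most as a power of $r$. In its Fourier transform at $\omega>0$ the derivative of the phase has modulus at least $cr+\omega$. Repeated integration by parts bounds this transform by any power of $1/(r+\omega)$. Hence the first factor differs by $O(r^{-\infty})$ in $\mathcal W$ from a unipotent triangular matrix which is analytic in the lower half plane. The same holds for the last factor and the upper half plane. The inverses of these matrices are polynomials in their entries, so they too grow at most as powers of $r$.

Write $d=d_++d_-$, where $d_+$ is the projection of $d$ by $\Pi$. After the two analytic triangular matrices and $e^{d_\pm}$ are removed from $J$, the remaining symbol is $1+O(r^{-\infty})$. So for large $r$ the factorisation of $J$ exists, and in $\mathcal W$
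\begin{equation}\label{eq:approx}
 J_+^{-1}=f^{-1}\Lambda_<^{-1}f\,e^{-d_+}+O(r^{-\infty}),\qquad
 J_-^{-1}=e^{-d_-}f^{-1}\Lambda_>^{-1}f+O(r^{-\infty}).
\end{equation}
In particular $1+X$ is invertible for every $\rho$, including $\rho=0$, so $\tau\neq0$.

Next we treat the starting point $\rho=0$, where $\tau=Z_0$. If $J_>$ and $J_<$ are the symbols of $X_>$ and $X_<$, then $X_>X_<=-\Pi J_>(1-\Pi)\cdot(1-\Pi)J_<\Pi$. By the same Fourier estimate both factors are $O(r^{-\infty})$ in Hilbert--Schmidt norm. Every loop contains $X_>X_<$ after a cyclic permutation, so each $T_p$ is $O(r^{-\infty})$. Every non-zero word of length $2n-1$ in $X_>$ and $X_<$ also contains $X_>X_<$, so $X_0^{2n-1}$ is $O(r^{-\infty})$ in trace norm. Since $\|X_0\|$ stays bounded, the series (\ref{eq:loops}) converges at $\kappa=1$, and $\ln Z_0=O(r^{-\infty})$.

It remains to calculate the derivative. From (\ref{eq:tau}),
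\[
 \p_\rho\ln\tau=\Tr\Big[\hat k\Big(\hat T(1+\rho\hat k\hat T)^{-1}-\hat R(1+\rho\hat k\hat R)^{-1}\Big)\Big].
\]
The first operator in the inner bracket equals $V\Pi(1+X)^{-1}\Pi U$. By (\ref{eq:WH}) this is $\xi\,\Pi\,\eta$, with the row vector $\xi=VJ_+^{-1}$ and the column vector $\eta=J_-^{-1}U$. The second operator is the same expression $\xi_*\Pi\,\eta_*$ for a single field, where $\xi_*=w(u+i0)^\gamma e^{-\ell_{n+}}$. By (\ref{eq:block}) we have $\xi\eta=\xi_*\eta_*=w^2s_\gamma/a_n$. The difference of the two operators, which is trace class, therefore has a continuous kernel, and
\begin{equation}\label{eq:drho}
 \p_\rho\ln\tau=-\frac1{2\pi i}\int\dd u\;\hat k\,\big(\xi'\eta-\xi_*'\eta_*\big).
\end{equation}

With an error $O(r^{-\infty})$ in (\ref{eq:drho}) we may use (\ref{eq:approx}), which gives
\[
 \xi_j=w\,p_jf_j\,e^{-d_{j+}},\qquad \eta_j=w\,\tilde p_jf_j^{-1}e^{-d_{j-}},\qquad
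 p=\one^T\Lambda_<^{-1},\quad \tilde p=\Lambda_>^{-1}S\one .
\]
Leading blocks of triangular matrices multiply and invert among themselves. So (\ref{eq:block}) shows that $\sum_{i\le j}\hat k\,\xi_i\eta_i=ks_{\gamma_j}/a_j=\dot\ell_j$, that is,
\[
 \hat k\,\xi_j\eta_j=\dot d_j .
\]

Now differentiate each of the four factors of $\xi_j$. The terms containing $w'$ cancel the one from $\xi_*$, because $\sum_jd_j=\ell_n$. On each half line $p_j$, $\tilde p_j$ and $d_j$ depend on $u$ only through $k(u)$. The term containing $p_j'$ is therefore a function of $k$ multiplied by $k'$. It integrates to zero, since $k$ vanishes at both ends of the half line. As $f_j'/f_j=\alpha_j/u-\zeta_j'$, we are left with
\begin{equation}\label{eq:drho2}
 \p_\rho\ln\tau=\frac1{2\pi i}\int\dd u\Big[\sum_j\dot d_j\Big(\zeta_j'-\frac{\alpha_j}u+d_{j+}'\Big)-\dot\ell_n\Big(-\frac\gamma u+\ell_{n+}'\Big)\Big]+O(r^{-\infty}).
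\end{equation}

Let $d$ now stand for one of the $d_j$ or for $\ell_n$. Integration by parts gives $\int\dot d\,d_+'-\int d\,\dot d_+'=\int\dot d\,d'$, which vanishes for the same reason as the $p_j'$ term. Using Plancherel's theorem we obtain
\begin{align*}
 \frac1{2\pi i}\int\dd u\;\dot d\,d_+'&=\frac12\,\p_\rho\int_0^\infty\dd\omega\;\omega\,\hat d(\omega)\hat d(-\omega)\\
 &=\frac1{16\pi^2}\,\p_\rho\iint\dd u\,\dd v\left(\frac{d(u)-d(v)}{u-v}\right)^2 .
\end{align*}
So (\ref{eq:drho2}) is the $\rho$ derivative of (\ref{eq:asym}). Integrating from $0$ to $1$ completes the derivation.

To obtain (\ref{eq:result5}) we take $n=2$ and $\alpha_1=-\alpha_2=\alpha$ in a thermal state. Then $\ell_2=0$ and $d_1=-d_2$, with $d_1(-e^\theta)=\ell(\theta)$ and $d_1(e^\theta)=\overline{\ell(\theta)}$. The double integral in $\mathcal F$ equals $-2\iint\dd u\,\dd v\,d'(u)d'(v)\ln|u-v|$, and changing to rapidities gives the stated form.

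As a check, at $\alpha=1/2$ we have $\ell=\ln\tanh(\frac12mL\cosh\theta)$, and the constant in (\ref{eq:result5}) is
\[
 \frac1{2\pi^2}\iint\dd\theta\,\dd\theta'\,\ell'(\theta)\ell'(\theta')\ln\Big|\coth\frac{\theta-\theta'}2\Big| .
\]
The asymptotic form of $\tau$ is then the square of that of the thermal Ising correlator \cite{Sa,FZ01}, as expected for a theory of two Majorana fermions.

\section{Summary}\label{sec:sum}

We have answered the question raised in \cite{S11}: no space-time symmetry is needed for the correlators of $U(1)$ twist fields to obey closed differential equations. In every Gaussian state of the class (\ref{eq:class}) they exist and satisfy (\ref{eq:result1}) and (\ref{eq:result2}). Translation symmetry reduces this system to (\ref{eq:toda}), which for two fields is the complex sinh-Gordon equation. Rotation symmetry then selects a vortex. For smooth generalised Gibbs ensembles the solution is given by (\ref{eq:BWH}), and its large distance behaviour by (\ref{eq:asym}).

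Some cases are not covered. We have assumed that the state is $U(1)$ invariant, so pairing terms are absent. The bound (\ref{eq:class}) excludes the power law tails produced by sudden quenches, which would have to be treated directly in real time. A half-odd total twist is excluded because the operator $1+C(g-1)$ may then fail to be invertible. Finally, (\ref{eq:asym}) concerns space-like directions only. In time-like directions the phases in $J$ have stationary points, and a steepest descent analysis of (\ref{eq:BWH}) would be the natural next step.

\end{document}
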